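# Bifurcation diagrams of the Kowalevski–Yehia gyrostat on the pencil so(4)–e(3)–so(3,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kowalevski–Yehia gyrostat belongs to an integrable family on the pencil of Lie algebras so(4)–e(3)–so(3,1). Its bifurcation diagrams have been classified when either the pencil parameter or the gyrostatic momentum vanishes. We solve the problem for every value of the pencil parameter, every nonzero gyrostatic momentum and every regular orbit. The existence of critical motions is reduced to the sign of an explicit cubic polynomial on explicit intervals. The set of parameters at which the diagram changes type is found exactly, with all boundary inequalities. Three of its surfaces occur in neither of the known cases. The results also apply to the Kowalevski–Sokolov gyrostat on e(3).

*Keywords:* integrable Hamiltonian system, gyrostat, bifurcation diagram, separating set.

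## Introduction

For $\lambda>0$ and real $\kappa$, consider the system
$$
\begin{aligned}
&2\dot\omega_1=\omega_2(\omega_3-\lambda),\qquad 2\dot\omega_2=-\omega_1(\omega_3-\lambda)-\alpha_3,\qquad \dot\omega_3=\alpha_2,\\
&\dot\alpha_1=\alpha_2\omega_3-\alpha_3\omega_2,\quad
\dot\alpha_2=\alpha_3\omega_1-\alpha_1\omega_3-\kappa(\omega_3+\lambda),\quad
\dot\alpha_3=\alpha_1\omega_2-\alpha_2\omega_1+2\kappa\omega_2 .
\end{aligned}\tag{1}
$$
In the variables $M=(2\omega_1,2\omega_2,\omega_3+\lambda)$ and $\alpha$, these are Euler equations on so(4), e(3) or so(3,1), according as $\kappa>0$, $\kappa=0$ or $\kappa<0$. Put $w=\omega_1+i\omega_2$ and $x=\alpha_1+i\alpha_2$. The Casimir functions and the first integrals are
$$
\begin{aligned}
&A=|\alpha|^2+\kappa|M|^2,\qquad L=\tfrac12M\cdot\alpha,\qquad H=|w|^2+\tfrac12\omega_3^2-\alpha_1,\\
&K=|w^2+x+\kappa|^2+2\lambda\left[(\omega_3-\lambda)|w|^2+2\omega_1\alpha_3+\kappa\omega_3\right].
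\end{aligned}
$$
The case $\kappa=0$ is the heavy gyrostat of Yehia [1] (see also [2]). The extension of the Kowalevski top to the pencil is due to Komarov [3], and a Lax pair for (1) is indicated in [4].

We fix an arbitrary $\kappa$. The parameter $\mu=(\lambda,a,\ell)$ ranges over the domain
$$
\Omega:\qquad \lambda>0,\qquad \Delta=a^2-16\kappa\ell^2>0,\qquad a>0\ \text{ if }\ \kappa\ge0 .
$$
This covers all regular orbits $P^4=\{A=a,\ L=\ell\}$. Since $|\alpha|^2\le|a|+|\kappa||M|^2$, the function $H$ is proper on $P^4$, locally uniformly in $\mu$. The *bifurcation diagram* $\Sigma(\mu)$ is the set of critical values $(h,k)$ of the map $H\times K:P^4\to\mathbb R^2$.

For $\kappa=0$, the critical motions are the solutions of P. V. Kharlamov [5, 6], as Gashenenko [7] and Ryabov [8] showed. The diagrams were classified in [9]; see also [11]. Kharlamova and Ryabov [10] determined which parts of the bifurcation curves carry real motions and derived the separating set from this information. The full topological atlas for $\kappa=0$ is given in [12].

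For $\kappa\ne0$, the classifications known to us all assume $\lambda=0$. They are due to Kozlov [13] for so(4), and to Kharlamov, Ryabov and Savushkin [14] and Kibkalo [15] for the Kowalevski–Sokolov top and so(3,1). With a gyrostatic term, critical subsystems are known for the two-field generalization of the Sokolov system [16]. Recently Ryabov [17] treated a different deformation, by a quadratic potential at zero area constant.

The aim of this paper is to extend both theorems of [10] to the whole family (1). We obtain:

- the complete critical set (Proposition 1);
- the exact separating set in $\Omega$ (Theorem 1);
- existence conditions for all critical motions, which can be checked with square roots only (Theorem 2).

The idea of reading the separating set from the marked admissible sets of the critical subsystems is taken from [10], where the approach is credited to M. P. Kharlamov.

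## § 1. Critical set and bifurcation curves

Write $v=\omega_2$ and $\rho=\omega_3-\lambda$. It is convenient to replace $H,K$ by the integrals
$$
\begin{aligned}
N&=H-\tfrac12\lambda^2=|w|^2+\tfrac12\rho^2+\lambda\rho-\alpha_1,\\
C&=K-A+2\kappa N-\kappa^2+2\kappa\lambda^2\\
&=|w|^4+2\operatorname{Re}(w^2\bar x)+2\lambda\rho|w|^2+4\lambda\omega_1\alpha_3-\alpha_3^2-4\kappa v^2 .
\end{aligned}
$$
Their values $(\eta,c)$ are affine coordinates on the $(h,k)$-plane. Introduce two curves of parameters,
$$
\Gamma_1=\{(p,s):\ ps=-\ell\},\qquad
\Gamma_2=\{(s,q):\ q(a-2\kappa q)=2(\ell^2+\lambda^2s^2),\ s\ne0\}.
$$
The equation of $\Gamma_2$ implies
$$
(a-4\kappa q)^2+16\kappa\lambda^2s^2=\Delta. \tag{2}
$$

For $(p,s)\in\Gamma_1$, let $\mathcal M_1(p,s)$ be the set of real points with
$$
\omega=(p,0,r),\qquad \alpha_1=\tfrac12(r^2-\lambda^2)-s,\qquad \alpha_3=-p(r-\lambda),\qquad \alpha_2^2=R(r),\tag{3}
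$$
where
$$
R=a-V,\qquad V=\left(\tfrac12(r^2-\lambda^2)-s\right)^2+p^2(r-\lambda)^2+\kappa\left(4p^2+(r+\lambda)^2\right).
$$

For $(s,q)\in\Gamma_2$, put
$$
j=\frac\ell s,\qquad e=\frac qs,\qquad m=1-e,\qquad t=\frac{a-2\kappa q}{s},\qquad b=\frac t2-\lambda^2+m\kappa .\tag{4}
$$
Then $et=2(j^2+\lambda^2)>0$. If $q\neq s$, let $\mathcal M_2(s,q)$ be the set of points
$$
\omega=(U-j,\ v,\ \lambda+\rho),\qquad x=-\kappa-\frac t2-\frac{(U+iv)^2}{m},\qquad \alpha_3=\frac{j\rho+2\lambda U}{e},\tag{5}
$$
where the real variables $U,\rho,v$ satisfy, with $g=(\lambda\rho-2jU)/e$,
$$
f_1=U^2+v^2-m\left(g+\tfrac t2-\kappa\right)=0,\qquad f_2=U^2+\tfrac14m\rho^2-\tfrac12me(s-2\kappa)=0.\tag{6}
$$

**Proposition 1.** *The critical set of $H\times K$ on $P^4$ is the union of the sets $\mathcal M_1(p,s)$ and $\mathcal M_2(s,q)$. The values of the integrals on them are*
$$
\Gamma_1:\ \ \eta=p^2+s,\ \ c=p^4-2p^2s;\qquad\quad
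\Gamma_2:\ \ \eta=b+q,\ \ c=b^2-st+2\lambda^2(2s-q).\tag{7}
$$
*The differentials $df_1,df_2$ are dependent at a point of (6) exactly when this point is an equilibrium.*

*Proof.* Let $\Phi=C+mA-2bN+4jL$, where for the moment $m,b,j$ are arbitrary constants. Put $e=1-m$, $\beta=b-m\kappa$, $U=\omega_1+j$ and $Z=|w|^2-b+2m\kappa$. Differentiation in $x,\alpha_3,\rho,w$ shows that $d\Phi=0$ is the system
$$
\begin{gathered}
mx+w^2+2jw+b=0,\qquad e\alpha_3=j\rho+2\lambda U,\qquad \beta\rho=j\alpha_3+\lambda Z,\\
(Z+\lambda\rho)w+(\bar w+j)x+\lambda\alpha_3-2i\kappa v=0 .
\end{gathered}\tag{8}
$$

The set $\mathcal M_1=\{v=0,\ \alpha_3=-\omega_1\rho\}$ is invariant. Its points with $\omega_1=p$ satisfy (8) for $m=0$, $j=-p$, $b=p^2$. Substitution in the integrals gives (3) and the first half of (7). Every trajectory outside $\mathcal M_1$ contains points with $v\ne0$, so it remains to consider such points.

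Multiply the last equation of (8) by $m$ and eliminate $x$. Using $w^2=2\omega_1w-|w|^2$ and $\bar w=2\omega_1-w$, we get
$$
(m\lambda\rho-2jU-eZ)\,w+(m\lambda\alpha_3-2\beta U-jZ)=0 .
$$
For $v\neq0$ both brackets vanish. Together with the second and third equations of (8), this gives
$$
\begin{pmatrix}e&-j\\-j&\beta\end{pmatrix}\begin{pmatrix}\alpha_3\\ \rho\end{pmatrix}=\lambda\begin{pmatrix}2U\\ Z\end{pmatrix},\qquad
\begin{pmatrix}\beta&j\\ j&e\end{pmatrix}\begin{pmatrix}2U\\ Z\end{pmatrix}=m\lambda\begin{pmatrix}\alpha_3\\ \rho\end{pmatrix}.\tag{9}
$$
(This form was suggested by the correspondence between the gyrostat and the Clebsch system [18].) Hence either $e\beta-j^2=m\lambda^2$ or $\alpha_3=\rho=0$.

Suppose $e\beta-j^2=m\lambda^2$. With $t=2(\beta+\lambda^2)$ this reads $et=2(j^2+\lambda^2)$. Thus $e\ne0$, and (9) reduces to $e\alpha_3=j\rho+2\lambda U$ and $Z+\lambda\rho=g$. Since $b-j^2=m(t/2+\kappa)$, the first equation of (8) and the definition of $Z$ become
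$$
m(x+\kappa+t/2)+(U+iv)^2=0,\qquad f_1=0 .
$$
As $v\ne0$, we have $m\ne0$, and (5) follows. Conversely, for such constants the whole surface given by (5) and $f_1=0$ satisfies (8). This surface is invariant, because its dense part $v\ne0$ is an open piece of the invariant set $d\Phi=0$.

Define the function $s$ on this surface by $f_2=0$. From (5) and (6),
$$
\begin{aligned}
&\alpha_1=g-2\kappa-2U^2/m, && |w|^2=g-\lambda\rho+b-2m\kappa,\\
&|x|^2=(g-2\kappa)^2+(4\kappa+2t)U^2/m, && \operatorname{Re}(\bar wx)=-U(t+g)-j\alpha_1,\\
&g^2+\alpha_3^2=t(\rho^2+4U^2)/(2e), && Z^2+m\alpha_3^2=2m\beta(s-2\kappa).
\end{aligned}
$$
These identities give $N=b+es$, $L=js$ and $A=s(t+2\kappa e)$. Multiplying the last equation of (8) by $\bar w$ and taking the real part, we also find
$$
C=(b-2m\kappa)^2-2jL-Z^2-m\alpha_3^2=b^2-st+2\lambda^2s(2-e).
$$
On $P^4$ we have $s\ne0$, since otherwise $a=\ell=0$. Putting $q=es$, we obtain a point of $\Gamma_2$ together with (4) and (7).

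Two possibilities remain for a critical point with $v\ne0$. Either the linear relation between the differentials does not involve $dC$, so that the point is an equilibrium, or $\alpha_3=\rho=0$ along an arc of its trajectory. In both cases (1) gives
$$
\rho=0,\qquad \alpha=(-2\kappa,0,0),\qquad a=4\kappa(\kappa+\lambda^2+|w|^2),\qquad \ell=-2\kappa\omega_1 ,\tag{10}
$$
and so $\kappa\ne0$. Put $j=-\omega_1$ and $d=j^2+\lambda^2$. The equation $(e-1)(\kappa e-d)=v^2e$ has two real roots, different from $0$ and $1$. For each of them, (5) and (6) hold with $t=2d/e$, $s=2\kappa$ and $U=\rho=0$. So these equilibria are already accounted for.

Finally, in the coordinates $(U,\rho,v)$, equations (1) give $\nabla f_1\times\nabla f_2=-2m(\dot U,\dot\rho,\dot v)$. ∎

We shall use the analogue of the classical Kowalevski cubic,
$$
\varphi(\sigma)=\sigma\left((\sigma-\eta)^2-c\right)-2\ell^2 .
$$
Substitution of (7) gives
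$$
\begin{aligned}
\Gamma_1:&\quad \varphi(\sigma)=(\sigma-s)^2(\sigma-2p^2);\\
\Gamma_2:&\quad \varphi(q)=2\lambda^2(s-q)^2,\qquad \varphi(s)=(s-q)^2(s-2\kappa).
\end{aligned}\tag{11}
$$

A point of $\Gamma_1$, or a point of $\Gamma_2$ with $q\ne s$, is called *admissible* if the corresponding set $\mathcal M_i$ is nonempty. On $\Gamma_1$ we can write $R=B_2+2B_3r-\frac14(r^2+B_1)^2$, where
$$
B_1=2(p^2+\kappa-s)-\lambda^2,\quad B_2=a+(p^2-\kappa)^2-2(p^2+\kappa)(s+\lambda^2),\quad B_3=\lambda(p^2-\kappa).
$$

**Proposition 2.** *A point of $\Gamma_1$ is admissible if and only if the cubic $\chi(\xi)=\xi^3-B_1\xi^2+B_2\xi+B_3^2$ is nonnegative for all $\xi>0$.*

*Proof.* We have the identity
$$
-R(r)=\tfrac14(r^2+B_1-2\xi)^2+\xi\,(r-B_3/\xi)^2-\chi(\xi)/\xi .
$$
If $\chi(\xi)<0$ for some $\xi>0$, then $R<0$ everywhere.

Conversely, let $R<0$ everywhere. If $B_3\ne0$, the maximum of $R$ is attained at a point with $B_3r>0$ and $r^2+B_1=2B_3/r$. Both squares vanish for $\xi=B_3/r$, so $\chi(\xi)<0$. If $B_3=0$ and $B_1>0$, take $r=0$ and $\xi=B_1/2$. If $B_3=0$ and $B_1\le0$, then $B_2=\max R<0$, and $\chi<0$ for small $\xi>0$. ∎

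**Proposition 3.** *Let $(s,q)\in\Gamma_2$ and $q\ne s$. Put $I=(0,\infty)$ if $m>0$, and $I=(-1,0)$ if $m<0$. The point is admissible if and only if $\theta W(\theta)\ge0$ for all $\theta\in I$, where*
$$
W(\theta)=\frac t2-\kappa+\frac{e(s-2\kappa)}2\,\theta+\frac{mj^2}{e^2(1+\theta)}+\frac{\lambda^2}{e^2\theta}.
$$
*Moreover,*
$$
2e^2(s-q)^2\,\theta(1+\theta)W(\theta)=(1+e\theta)^3\varphi(\sigma),\qquad \sigma=\frac{q(1+\theta)}{1+e\theta}.\tag{12}
$$

*Proof.* By the Finsler–Calabi theorem [19], two real quadratic forms in at least three variables have no common nontrivial zero exactly when some linear combination of them is positive definite. Apply it to the homogenized polynomials $f_1,f_2$, which have no common real zero at infinity. The coefficient of $v^2$ shows that a positive definite combination can be scaled to
$$
f_1+\theta f_2=v^2+(1+\theta)\Big(U+\frac{mj}{e(1+\theta)}\Big)^2+\frac{m\theta}4\Big(\rho-\frac{2\lambda}{e\theta}\Big)^2-mW(\theta).\tag{13}
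$$
It is positive definite exactly when $\theta\in I$ and $\theta W(\theta)<0$.

Both sides of (12) are polynomials in $\theta$ of degree at most three. By (11) and $W(-1/e)=-s/2$, they agree at $\theta=0,-1,-1/e$ and have the same coefficient of $\theta^3$. ∎

The points of $\Gamma_2$ with $q=s$ are given by
$$
2(\lambda^2+\kappa)s^2-as+2\ell^2=0,\qquad s\ne0 .\tag{14}
$$
Such a point has the same image (7) as the point $(p,s)\in\Gamma_1$ with $p=-\ell/s$. We call both of them *tangency points*, and declare the first admissible when the second is. Here $a=2s(p^2+\lambda^2+\kappa)$, and
$$
\chi=(\xi+\lambda^2)\left(\xi^2-2(p^2+\kappa-s)\xi+(p^2-\kappa)^2\right).
$$
Therefore a tangency point is admissible if and only if
$$
s\ge2\min(p^2,\kappa).\tag{15}
$$

Let $\mathcal D(\mu)\subset\Gamma_1\sqcup\Gamma_2$ be the set of all admissible points. By Proposition 1, its image under (7) is $\Sigma(\mu)$.

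## § 2. Marked diagrams of the critical subsystems

In this section $\ell\ne0$. The equilibria in $\mathcal M_1$ correspond to the real multiple roots of $R$. Following [7], we use $r$ as a parameter on them, and we add $z=(\alpha_1+p^2+\kappa)/\lambda$. With $\rho=r-\lambda$, the condition $\dot\alpha_2=0$ gives
$$
\begin{gathered}
p^2=\kappa+rz,\qquad \alpha_1=-2\kappa-\rho z,\qquad s=s_1:=2\kappa+\rho\left(z+\tfrac12(r+\lambda)\right),\\
\ell=-ps_1,\qquad a=\rho^2z(r+z)+2\kappa\left(r^2+\lambda^2+2z(2r-\lambda)\right)+8\kappa^2 .
\end{gathered}\tag{16}
$$

**Proposition 4.** *For an equilibrium (16), put*
$$
s_2=2\kappa-\frac{z\rho^2}{2\lambda},\qquad q=2p^2+\frac{(r+\lambda)^2}2,\qquad\text{so that}\qquad s_2-q=-\frac{(r+\lambda)^2(z+\lambda)}{2\lambda}.\tag{17}
$$
*Then $(s_2,q)$ lies on $\Gamma_2$ and has the same image (7) as $(p,s_1)\in\Gamma_1$. For fixed $\lambda$,*
$$
\frac{\partial(a,\ell)}{\partial(r,z)}=\frac{\lambda s_2}{p}\,(2z-\rho)(\lambda z+r^2).\tag{18}
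$$
*These equilibria stay bounded when $\mu$ stays in a compact subset of $\Omega\cap\{\ell\ne0\}$.*

*Proof.* We have $2q=|M|^2$, $a-2\kappa q=|\alpha|^2$ and $\alpha\times M=(0,2\lambda s_2,0)$. So the equation of $\Gamma_2$ is the identity $|M|^2|\alpha|^2=(M\cdot\alpha)^2+|\alpha\times M|^2$. Next, (16) gives $a-4\kappa q=-2\lambda s_2(r+z)$. By (2),
$$
\Delta=4\lambda^2s_2^2\left((r+z)^2+4\kappa\right),\tag{19}
$$
and hence $s_2\neq0$.

The value of $\eta$ at $(s_2,q)$ is $q-\lambda(r+z)+\kappa-\lambda^2=p^2+s_1$. By (11), both points give $\varphi(q)=\frac12(r+\lambda)^4(z+\lambda)^2$. Since $q\ne0$, they also give the same $c$.

At an equilibrium $V_r=0$, so $da\wedge d\ell=(sV_s-pV_p)\,dp\wedge ds$. From (16),
$$
sV_s-pV_p=-2\left(s\alpha_1+p^2(4\kappa+\rho^2)\right)=(z\rho^2-4\kappa\lambda)(2z-\rho),\tag{20}
$$
and $2p\,dp\wedge ds=-(\lambda z+r^2)\,dr\wedge dz$. This proves (18).

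For the last claim, take a sequence of equilibria with $|M|\to\infty$ and use
$$
\alpha_1=\tfrac12(r^2-\lambda^2)+\ell/p,\qquad r\alpha_1+p^2\rho+\kappa(r+\lambda)=0 .
$$
If $r$ is bounded, then $|p|\to\infty$ and $p^2\rho$ is bounded, so $\rho\to0$ and $\alpha\to0$. If $|r|\to\infty$, then eventually $s_1\ge r^2/4$, so $p=O(r^{-2})$ and $\alpha\to(-\kappa,0,0)$. In both cases $\alpha$ is bounded, which forces $\kappa=0$. But then $a=|\alpha|^2\to0$, a contradiction. ∎

We call $(p,s_1)$ and $(s_2,q)$ the *equilibrium points* of $\Gamma_1$ and $\Gamma_2$. The points of $\Gamma_2$ with $s=2\kappa$ are called *nodal points*. They can exist only for $\kappa\ne0$, and are given by a quadratic equation in $q$ with discriminant $\Delta-64\kappa^3\lambda^2$.

**Proposition 5.** *Equilibrium points are admissible. All coincidences of images (7) on $\Gamma_1\sqcup\Gamma_2$ are generated by three kinds of pairs: the two equilibrium points of one equilibrium, the two tangency points with the same $s$, and the two nodal points.*

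*Proof.* On $\Gamma_1$, the number $s$ is the only multiple root of $\varphi$, so (7) is injective there.

For $\Gamma_2$, put
$$
Q(\sigma)=2\sigma^2-2(\eta+\kappa+\lambda^2)\sigma+a,\qquad \psi=Q^2-4(\sigma-2\kappa)\varphi=-8\lambda^2\sigma^3+\dots
$$
Formulas (7) give
$$
Q(s)=2(s-q)(s-2\kappa),\qquad \varphi'(s)=(s-q)Q'(s)-(s-q)^2 .\tag{21}
$$
With (11), this shows that $s$ is the multiple root of the cubic $\psi$. So $(\eta,c)$ determines $s$, and by (21) it determines $q$ unless $s=2\kappa$. At a nodal point $Q(2\kappa)=\varphi(2\kappa)=0$. These two equations determine $(\eta,c)$, so the nodal points have a common image.

Now let a point of $\Gamma_2$ with $q\ne s$ have the same image as a point of $\Gamma_1$. Then $\varphi$ has a real multiple root $\sigma_0$, and $\sigma_0\ne0,q$.

- If $\sigma_0\ne s$, then $W=W'=0$ at the corresponding $\theta$, by (12). At the point where the three squares in (13) vanish, we have $f_1+\theta f_2=0$, $f_2=-mW'=0$ and $d(f_1+\theta f_2)=0$.
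- If $\sigma_0=s$, then $s=2\kappa$ and $0=\varphi'(s)=(s-q)(2\kappa-t)$. So $U=\rho=v=0$ solves (6), and $df_2=0$ there.

In both cases $\mathcal M_2(s,q)$ contains an equilibrium with $v=0$. Hence $(s,q)$ is admissible. It is the equilibrium point of this equilibrium, unless both points are nodal.

An equilibrium point with $q=s$ is admissible by definition, because (7) is injective on $\Gamma_1$. ∎

The admissible equilibrium, tangency and nodal points are called the *marks* of $\mathcal D(\mu)$.

**Proposition 6.** *In the space of pairs consisting of $\mu$ and a point of $\Gamma_1\sqcup\Gamma_2$, the admissible pairs form a closed set. Every admissible pair that is not a mark is an interior point of this set.*

*Proof.* On $\Gamma_1$ the function $\max_rR$ is continuous and vanishes only at equilibrium points.

Take a convergent sequence of admissible pairs on $\Gamma_2$. By (15), we may assume that $q\ne s$ along it. Since $H$ is proper, the corresponding critical points accumulate. If $q\ne s$ in the limit, the accumulation point lies in $\mathcal M_2(s,q)$. If $q=s$, it satisfies (8) with $m=0$ and $b=j^2$. Then $w=-j$ and $\alpha_3=j\rho$, so it lies in $\mathcal M_1(-j,s)$. This proves closedness.

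For an unmarked admissible point of $\Gamma_2$, the curve (6) contains no equilibria. Indeed, those in $\mathcal M_1$ are excluded by Proposition 5, and (10) forces $U=\rho=0$ and $s=2\kappa$. The implicit function theorem now applies to (6). ∎

## § 3. The separating set

Call $\mu_0\in\Omega$ *nonseparating* if, for $\mu$ near $\mu_0$, there is a continuous family of homeomorphisms $\mathcal D(\mu_0)\to\mathcal D(\mu)$, equal to the identity at $\mu_0$, with the following property. These maps and their inverses preserve the marks and the relation of having the same image (7). The other points of $\Omega$ form the *separating set* $\Theta$.

**Theorem 1.** *The set $\Theta$ is the part lying in $\Omega$ of the union of the following surfaces, where $r$ and $p$ are real parameters:*
$$
\begin{aligned}
\Theta_0:\ &\ \ell=0;\\
\Theta_1:\ &\ \ell^2=\tfrac12(r^2-\lambda r+2\kappa)^3,\quad a=\tfrac14(r-\lambda)^3(3r-\lambda)+2\kappa(3r^2-3\lambda r+2\lambda^2)+8\kappa^2;\\
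\Theta_2:\ &\ \ell^2=\Big(\kappa-\frac{r^3}\lambda\Big)\Big(2\kappa-\frac{(r-\lambda)^2(2r+\lambda)}{2\lambda}\Big)^2,\\
&\ a=\frac{r^3(r-\lambda)^3}{\lambda^2}+2\kappa\Big(\lambda^2+3r^2-\frac{4r^3}\lambda\Big)+8\kappa^2;\\
\Theta_3:\ &\ \ell=-2p^3,\quad a=4p^2(p^2+\lambda^2+\kappa);\\
\Theta_4:\ &\ \ell^2=\tfrac14(\kappa-\lambda r)\left(4\kappa+(r-\lambda)^2\right)^2,\quad a=\left(4\kappa+(r-\lambda)^2\right)\left(2\kappa-\lambda(r-\lambda)\right);\\
\Theta_5:\ &\ a^2=16(\lambda^2+\kappa)\ell^2,\quad a\ge8\kappa(\lambda^2+\kappa);\\
\Theta_6:\ &\ a=4\kappa(\kappa+\lambda^2)+\ell^2/\kappa\qquad(\kappa\ne0);\\
\Theta_7:\ &\ |a-4\kappa\lambda^2|=4\sqrt\kappa\,|\ell|,\quad a\ge8\kappa^2+2\kappa\lambda^2\qquad(\kappa>0);\\
\Theta_8:\ &\ a^2-16\kappa\ell^2=64\kappa^3\lambda^2,\quad 8\kappa^2\le a\le16\kappa^2+4\sqrt\kappa\,|\ell|\qquad(\kappa>0);\\
\Theta_9:\ &\ \lambda^2=-\kappa\qquad(\kappa<0).
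\end{aligned}
$$
*Along any path in $\Omega\setminus\Theta$, the diagrams $\Sigma(\mu)$ and the images of their marks are carried into one another by an isotopy of the $(h,k)$-plane.*

*Proof.* Denote the union of the surfaces by $\Theta'$. It is semialgebraic of dimension at most two, and hence nowhere dense.

**1. The meaning of the surfaces.** Let $\ell\ne0$. Substitution in (16) shows that $\mu$ lies on $\Theta_1,\Theta_2,\Theta_3,\Theta_4,\Theta_6,\Theta_7$ exactly when there is an equilibrium with, respectively,
$$
2z=r-\lambda,\qquad \lambda z=-r^2,\qquad r=-\lambda,\qquad z=-\lambda,\qquad r=\lambda,\qquad z=0 .
$$
By (17) and (18), the first two conditions say that the Jacobian vanishes. The next two say that $(s_2,q)$ is a tangency point, and the last two say that it is nodal.

At a double root of (14) we have $s=a/(4(\lambda^2+\kappa))$ and $p^2=\lambda^2+\kappa$. By (15), the root is admissible exactly when $s\ge2\kappa$. This gives $\Theta_5$.

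Consider a nodal point with $e>1$. The infimum of $(e-1)j^2/(1+\theta)-\lambda^2/\theta$ on $(-1,0)$ is $(|j|\sqrt{e-1}+\lambda)^2$. By Proposition 3, the point is admissible exactly when
$$
e^2(t/2-\kappa)\le\left(|j|\sqrt{e-1}+\lambda\right)^2.\tag{22}
$$
The two nodal points merge when $\Delta=64\kappa^3\lambda^2$. In that case
$$
\kappa>0,\qquad e=a/(8\kappa^2),\qquad t=2\kappa e,\qquad j^2+\lambda^2=\kappa e^2 .
$$
If $e<1$, the point is not admissible, since $W(+\infty)=\kappa(e-1)<0$. If $e=1$, it is admissible by (15). If $e>1$, inequality (22) becomes $(\sqrt\kappa\,e-|j|)(e-1)\le\sqrt\kappa\,e+|j|$, that is, $|j|\ge\sqrt\kappa\,(e-2)$. This gives $\Theta_8$.

**2. Points $\mu_0\notin\Theta'$ are nonseparating.** We first check that no two marks coincide at $\mu_0$.

- If two equilibria in $\mathcal M_1$ have the same image, then $R$ has two distinct double roots. They are $\pm r\ne0$, and $B_3=0$. So $z=0$, which is excluded.
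- An equilibrium point of $\Gamma_2$ is neither a tangency point nor a nodal point, by step 1. By Proposition 5, an equilibrium point of $\Gamma_1$ is then not a tangency point.
- A tangency point is nodal only on $\Theta_6$, by (14).

Next, each mark continues uniquely to nearby $\mu$ and remains admissible. For equilibrium points this follows from (18). Tangency and nodal marks are simple roots of their equations, by step 1. At a tangency mark $\max R>0$, and this inequality persists. At a nodal mark, the curve (6) either has a regular point or contains an equilibrium (10) with $v^2=m(t/2-\kappa)>0$. Both properties persist.

No other marks appear. Equilibria stay bounded by Proposition 4, and nodal points stay bounded as well. The roots of (14) stay bounded and away from zero, because $\ell(\lambda^2+\kappa)\ne0$. By Proposition 6, any limit of marks is therefore a mark of the same kind.

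Over a small ball around $\mu_0$, the curves $\Gamma_1\sqcup\Gamma_2$ form a trivial bundle whose fibre is a finite union of open intervals. The marks are disjoint continuous sections, so we can choose a trivialization in which they are constant. By Proposition 6, each strip between them is either wholly admissible or wholly inadmissible. By Proposition 5, the trivialization preserves the coincidences of images. Hence $\mu_0\notin\Theta$.

By (2) and (7), $|\eta|\to\infty$ at every end of $\Gamma_1$ and $\Gamma_2$, locally uniformly in $\mu$. We thus get a continuous family of embeddings of the finite semialgebraic graph $\Sigma(\mu_0)\cup\{\infty\}$ into $S^2$, all fixing $\infty$.

Yagasaki's theorem [20] states the following. For compact subpolyhedra $Y\subset X$ of a surface without boundary, restriction to $X$ is a principal bundle from the identity component of the homeomorphisms fixing $Y$ onto the corresponding component of the embeddings of $X$ fixing $Y$. Its local sections, with $Y=\{\infty\}$, give the required isotopy of the plane.

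**3. Points of $\Theta'$ are separating.** For $\ell=0$, the points $(\pm p,0)\in\Gamma_1$ have the same image. They are admissible for small $p$ if $a>0$, since $R(-\lambda)=a-4p^2(\kappa+\lambda^2)$. They are admissible for large $p$ if $a<0$, since then $\kappa<0$ and $R(\lambda)=a-4\kappa(p^2+\lambda^2)$. For $\ell\ne0$ the map (7) is injective on $\Gamma_1$. Hence $\Theta_0\subset\Theta$.

The set $\Theta$ is closed, so it suffices to treat a dense subset of each remaining surface, with $\ell\ne0$. Near a nonseparating point, the marks are finitely many disjoint continuous sections. So it is enough to exhibit two marks that collide, or one mark that escapes to infinity.

- *$\Theta_1$ and $\Theta_2$.* Along the corresponding curve in the $(r,z)$-plane, $a$ is a nonconstant polynomial in $r$. The Jacobian (18) vanishes there to first order, except at finitely many points. So $(r,z)\mapsto(a,\ell)$ is a fold with $z\ne0$ at all but finitely many points, and two distinct equilibrium marks collide.
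- *$\Theta_3$ and $\Theta_4$.* For $(r,z)\ne(\pm\lambda,-\lambda)$, the equilibrium persists by (18). The region (15) of the $(p,s)$-plane is the closure of its interior. The map $(p,s)\mapsto(a,\ell)=(2s(p^2+\lambda^2+\kappa),-ps)$ is regular almost everywhere. So the tangency mark also persists along some sequence $\mu\to\mu_0$ outside $\Theta'$. The two marks are distinct by step 2, and they collide.
- *$\Theta_5$ and $\Theta_8$.* Where the inequalities are strict, (15) or (22) is strict. So both merging tangency points, or both merging nodal points, are admissible.
- *$\Theta_6$.* For $z\ne0,-\lambda$, the equilibrium with $r=\lambda$ persists. On one side of the surface there are equilibria (10) with $v\ne0$, which make both nodal points admissible. One of them collides with the equilibrium mark.
- *$\Theta_7$.* For $r\ne0,\pm\lambda$, both equilibria with parameters $(p,\pm r,0)$ persist. Their marks on $\Gamma_1$ coincide on $\Theta_7$ and are distinct outside $\Theta'$.
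- *$\Theta_9$.* Let $a\ne0$, and let $\lambda^2+\kappa\to0$ with the sign of $a$. One root of (14) tends to $+\infty$, and it is admissible by (15).

This completes the proof. ∎

## § 4. Classification of the admissible intervals

For $\ell\ne0$, cut $\Gamma_1$ at the points where $p^2=\kappa$ or $s^3=2\ell^2$. Cut $\Gamma_2$ at the points where $s=2\kappa$, $s=q$ or $8\lambda^2s^3=\Delta$. We call the resulting open arcs *elementary*.

**Theorem 2.** *For every $\mu\in\Omega$, the diagram $\Sigma(\mu)$ is the image under (7) of the points that satisfy the following conditions.*

| Part of $\Gamma_1\sqcup\Gamma_2$ | Condition of admissibility |
|---|---|
| $\Gamma_1$ | $\chi\ge0$ on $(0,\infty)$ |
| $\Gamma_2$, $q<0$ | $2\kappa\le s\le q$ |
| $\Gamma_2$, $0<q<s$ | $\varphi\ge0$ on $(q,s)$ |
| $\Gamma_2$, $0<q=s$ | $s\ge2\min(\ell^2/s^2,\kappa)$ |
| $\Gamma_2$, $q>\max(0,s)$ | $\varphi\ge0$ on $(q,\infty)$, and $\varphi\le0$ on $(-\infty,\min(0,s))$ |

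*If $\ell\ne0$, the admissible part of each elementary arc is connected or empty. Any endpoint of it that lies inside the arc is an equilibrium point.*

*Proof.* The first row is Proposition 2, and the points with $q=s$ are covered by (15).

Let $q\ne s$, and put $G(\sigma)=\varphi(\sigma)/\sigma$. By Proposition 3, admissibility means that $qG\ge0$ on the image of $I$ under the map $\theta\mapsto\sigma$ of (12). This map sends $-1,0,\infty,-1/e$ to $0,q,s,\infty$. For $q>0$, the image consists of the intervals in the table.

For $q<0$ we necessarily have $\kappa<0$. If $s>q$, the image contains a neighbourhood of $\infty$, where $qG<0$. If $s<q$, then $0<e<1$ and $t>0$. For $s\ge2\kappa$, all terms of $W$ are nonnegative on $I$. For $s<2\kappa$, we have $W(+\infty)=-\infty$. This proves the table.

Now let $\ell\neq0$, and take an elementary arc of $\Gamma_1$. On it $B_3\ne0$, so $V$ has a unique minimum point $r$. This minimum is nondegenerate, because $V_{rr}=2r^2+2B_3/r>0$. Hence $V_*=\min_rV$ is smooth, and admissibility means $V_*\le a$.

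The minimum point is an equilibrium (16) with $z>0$, on the level $A=V_*$. The derivative of $V_*$ along the arc is given by (20). Its second factor does not vanish, because
$$
s-2p^2=\tfrac12(r+\lambda)(\rho-2z)\ne0 .
$$
If its first factor vanishes, then $\kappa\ge0$, and the algebraic identity (19) gives $V_*=4\sqrt\kappa\,|\ell|$. This is an absolute minimum, since $|\alpha|^2+\kappa|M|^2\ge2\sqrt\kappa\,|M\cdot\alpha|$. So every critical point of $V_*$ on the arc is an absolute minimum, and its sublevel sets are connected.

On $\Gamma_2$ it remains to consider $q>0$. Differentiating (7) along the tangent vector $(ds,dq)=(a-4\kappa q,\ 4\lambda^2s)$ and using (2), we obtain
$$
d\eta=\frac{8\lambda^2s^3-\Delta}{2s^2},\qquad dc=2b\,d\eta .
$$
Thus $\eta$ is a coordinate on an elementary arc, and for fixed $\sigma$
$$
\partial G/\partial\eta=-2(\sigma-q).\tag{23}
$$

Consider one of the intervals in the table. We have $G(q)>0$, and $G\to+\infty$ as $\sigma\to0^-$ or $\sigma\to\pm\infty$. By (11), $G(s)$ has a constant nonzero sign on the arc. If $s$ is an end of the interval and $G(s)<0$, the whole arc is inadmissible.

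Otherwise, whenever the minimum of $G$ on the closure of the interval is negative, it is attained at an interior point. By (23), it then decreases further in one fixed direction of $\eta$, since the interval lies on one side of $q$. Hence each condition in the table holds on an initial or a terminal part of the arc. An intersection of such parts is connected or empty.

The statement about endpoints follows from Proposition 6 and its proof. ∎

## § 5. Construction of the diagrams and special cases

To construct $\Sigma(\mu)$, one traces $\Gamma_1$ and $\Gamma_2$, keeps the points allowed by Theorem 2, and plots
$$
h=\eta+\tfrac12\lambda^2,\qquad k=c+a-2\kappa\eta+\kappa^2-2\kappa\lambda^2 .
$$
The sign of a cubic on an interval is decided by its values at the ends and at the roots of its derivative. Each test therefore needs only square roots, and the equilibria do not have to be computed first.

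**The heavy gyrostat.** For $\kappa=0$ and $a=1$, the curve $\Gamma_2$ is $q=2(\ell^2+\lambda^2s^2)$, and (7) gives the bifurcation surfaces of [10]. On $\Theta_1$ and $\Theta_2$ we get
$$
(r-\lambda)^3(3r-\lambda)=4\qquad\text{and}\qquad r^3(r-\lambda)^3=\lambda^2,
$$
which define the curves $\gamma_{1,2}$ and $\gamma_3$ of [10]. The surfaces $\Theta_3,\Theta_4,\Theta_5$ become its curves $\gamma_4,\gamma_5,\gamma_6$:
$$
|\ell|=\frac{(\sqrt{1+\lambda^4}-\lambda^2)^{3/2}}{\sqrt2},\qquad |\ell|=\frac{\sqrt{1-\lambda^{4/3}}}{2\lambda^{1/3}},\qquad |\ell|=\frac1{4\lambda}.
$$

**Transitions that require $\kappa\lambda\ne0$.** The surface $\Theta_6$ continues a separating curve known for $\lambda=0$ [13, 15]. The surfaces $\Theta_7,\Theta_8,\Theta_9$ are absent for $\kappa=0$, and their equations describe no regular orbit for $\lambda=0$.

- On $\Theta_7$, two different equilibria in $\mathcal M_1$ acquire the same values of $H$ and $K$.
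- On $\Theta_8$, a double point of the diagram is born, and generically no equilibrium lies over it. An example of such parameters is $\kappa=1$, $\lambda=3/4$, $a=10$, $\ell=2$.
- On $\Theta_9$, a tangency point of the diagram escapes to infinity.

**The Kowalevski–Sokolov gyrostat.** On the orbit $|\gamma|=1$, $M\cdot\gamma=2\ell_0$ of e(3), consider the Hamiltonian
$$
\tfrac14(M_1^2+M_2^2)+\tfrac12(M_3-\lambda)^2-\varepsilon_0\gamma_1-\varepsilon_1(\gamma_2M_3-\gamma_3M_2),\qquad \varepsilon_0\ne0 .
$$
By [4, Proposition 3], the substitution $\alpha=\varepsilon_0\gamma+\varepsilon_1\gamma\times M$ is a symplectic diffeomorphism of this orbit onto $P^4$ with
$$
\kappa=-\varepsilon_1^2,\qquad a=\varepsilon_0^2-4\varepsilon_1^2\ell_0^2,\qquad \ell=\varepsilon_0\ell_0 .
$$
It takes the Hamiltonian to $H$, and $\Delta=(\varepsilon_0^2+4\varepsilon_1^2\ell_0^2)^2>0$. Theorems 1 and 2 therefore give the diagrams and the separating set of this gyrostat for every $\lambda>0$. In particular, for $\varepsilon_1\ne0$ the value $\lambda=|\varepsilon_1|$ is separating for every area constant.

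The results above concern the diagrams themselves. The bifurcations of Liouville tori and the Fomenko–Zieschang invariants for $\kappa\lambda\ne0$ are not computed here.
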